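\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ah}{\widehat{\alpha}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Demailly's inequality on symmetric spaces and flag varieties]{Demailly's inequality for points on Hermitian symmetric spaces and flag varieties}
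\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Demailly's lower bound for the Waldschmidt constant of a finite set of points, proved for $\PP^n$ by H\`a and Sivakumar, to every polarized compact Hermitian symmetric space in characteristic $0$. The constant we obtain is optimal for each such space. For the natural weighted order of vanishing, we prove an inequality of the same form on every flag variety, again optimal when the Picard number is one. An example shows that the weights cannot be omitted from this optimal formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the optimal form of Demailly's inequality on Grassmannians, quadrics, products of projective spaces, and all other compact Hermitian symmetric spaces. The inequality bears on the following interpolation problem: \emph{if $H$ is an ample class on a smooth projective variety $X$ and $Z\subset X$ is finite, how large must $d$ be for some divisor in $|dH|$ to have multiplicity at least $m$ at every point of $Z$?}

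We work over an algebraically closed field $k$ of characteristic zero, and write $n=\dim X$. For $Z\neq\emptyset$ and $m\geq1$, let $\alpha_m(Z)$ be the least such $d$. This sequence is subadditive in $m$, and its growth rate is the Waldschmidt constant
$$
\ah(Z):=\lim_{t\to\infty}\frac{\alpha_t(Z)}{t}=\inf_{t\geq1}\frac{\alpha_t(Z)}{t}.
$$
On $\PP^n$ with the hyperplane class, $\alpha_m(Z)$ is the initial degree of the symbolic power $I(Z)^{(m)}$. In that setting the next statement was conjectured by Chudnovsky \cite{Chu81} for $m=1$ and by Demailly \cite{Dem82} for all $m$.

\begin{theorem}[H\`a--Sivakumar {\cite[Theorem 1.2]{HS26}}]\label{HS}
Every nonempty finite set $Z\subset\PP^n$ satisfies
$$
\ah(Z)\geq\frac{\alpha_m(Z)+n-1}{m+n-1}\qquad\text{for all } m\geq1.
$$
\end{theorem}

Projective spaces are the compact Hermitian symmetric spaces of rank one. A general such space is a product of the varieties in the table below. The rank $r$ is also the largest multiplicity at a point of a hyperplane section in the minimal embedding; see \eqref{maxorder}.
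\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c|c}
variety & $n$ & $r$ & $n/r$\\ \hline
Grassmannian $\Gr(a,a+b)$, $a\leq b$ & $ab$ & $a$ & $b$\\
quadric $Q^n$, $n\geq 3$ & $n$ & $2$ & $n/2$\\
Lagrangian Grassmannian $\LG(a,2a)$ & $a(a+1)/2$ & $a$ & $(a+1)/2$\\
spinor variety $\OG^+(a,2a)$ & $a(a-1)/2$ & $\lfloor a/2\rfloor$ & $2\lceil a/2\rceil-1$\\
Cayley plane & $16$ & $2$ & $8$\\
Freudenthal variety & $27$ & $3$ & $9$
\end{tabular}
\end{center}

\medskip
Our main result covers all of these spaces and all polarizations. Theorem \ref{HS} is the case of $\PP^n$ with its hyperplane class, where $\gamma=n$.

\begin{theorem}\label{main}
Let $X=\prod_i X_i$ be a compact Hermitian symmetric space of dimension $n$, whose irreducible factors $X_i$ have dimension $n_i$, rank $r_i$ and hyperplane class $H_i$. Let $H=\sum_i a_iH_i$ be ample, and put
$$
\gamma=\min_i\frac{n_i}{a_ir_i}.
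$$
Then, for every nonempty finite set $Z\subset X$ and every $m\geq1$,
$$
\ah(Z)\geq\frac{\alpha_m(Z)+\gamma-1}{m+n-1}.
$$
For each pair $(X,H)$, the statement becomes false if $\gamma$ is replaced by a larger number.
\end{theorem}

It is natural to expect the constant $n/r$ to work on every flag variety $G/P$ of Picard number one. This is false, as we show in Proposition \ref{counter}. The formula becomes true once vanishing is measured in a way adapted to $G$. The tangent spaces of $G/P$ carry a natural filtration, which assigns positive integer weights to the root coordinates at a point. We call the resulting weighted multiplicity the \emph{canonical order}, and denote by $N$ the sum of the $n$ weights (Definition \ref{canonical}). On a Hermitian symmetric space all the weights are $1$, so the canonical order is the multiplicity and $N=n$.

\begin{theorem}\label{flag}
Let $H$ be an ample class on a flag variety $X=G/P$, and define $\alpha_m$ and $\ah$ by means of the canonical order. In each of the following cases, the inequality
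$$
\ah(Z)\geq\frac{\alpha_m(Z)+\gamma-1}{m+N-1}
$$
holds for every nonempty finite set $Z\subset X$ and every $m\geq1$.
\begin{enumerate}
\item The class $H$ generates the Picard group and $\gamma=N/r$, where $r$ is the largest canonical order of a nonzero section of $H$. Equality then holds if $Z$ is a point and $m\equiv1\pmod r$.
\item The number $\gamma>0$ is rational and $-\frac12K_X-\gamma H$ is nef.
\end{enumerate}
\end{theorem}

On $\PP^n$, the first bounds of this kind are due to Waldschmidt \cite{Wal77} and Skoda \cite{Sko77}, and Esnault and Viehweg \cite{EV83} obtained the numerator $\alpha_m(Z)+1$ for $n\geq 2$. Several developments have followed Theorem \ref{HS}. Pokora and Szemberg \cite{PS26} proved it in every positive characteristic. Dinh and H\`a \cite{DH26} gave a second proof, which also covers unequal multiplicities and reduced subschemes of $\PP^n$. Malara \cite{Mal26} applied it to containment problems for general points, and Bisui, H\`a and Mahato \cite{BHM26} proved a containment version of the Esnault--Viehweg bound for homogeneous radical ideals. In all these results the ambient variety is a projective space.

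Less has been done on other varieties. Baczy\'nska et al.\ \cite{BDH+14} proved a Chudnovsky-type theorem on $\PP^1\times\PP^1$, and the sequence $\alpha_m(Z)$ has been studied on Hirzebruch and del Pezzo surfaces \cite{DLS13,Lam20}. If $-K_X=\iota H$ with $H$ very ample, the usual multiplier ideal argument (compare \cite{ELS01}) yields the inequality with $\iota-n$ in place of $\gamma$. For $\Gr(a,2a)$ this is $2a-a^2$, whereas the optimal value is $a$.

From \cite{HS26} we borrow the plan of extracting a $p$-th root in characteristic $p$, correcting its degree, and specializing. In that paper the first two steps use Hasse derivatives on affine space, and they depend on the fact that a derivative lowers the degree by one while lowering multiplicities by at most one. This fact has no counterpart on a quadric, where a single point already has $\alpha_1=\alpha_2$. We carry out both steps by representation theory instead.

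The starting point is that the canonical order of a section can be read from its torus weights. In characteristic $p$, we filter the space of sections using the Frobenius kernel of $G$, as in the work of Jantzen \cite{Jan80} and Andersen \cite{And01}. This sends a given section to a nonzero element of
$$
L(\sigma)\otimes H^0(\mu)^p,
$$
and contracting the first factor produces a $p$-th power. Its root belongs to a line bundle $\mu$ on $G/B$ that we cannot prescribe. After returning to characteristic zero, we move it to the desired line bundle $\lambda$ with a theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV67}. Each step loses some order of vanishing, by an amount depending on $\sigma$ and on $\mu-\lambda$, respectively. The main observation is that all the weights $p\mu+w\sigma$, with $w$ in the Weyl group, lie in one explicit zonotope. This bounds the \emph{sum} of the two losses, and the bound is sharp. The outcome, Theorem \ref{root}, also allows unequal multiplicities and arbitrary multidegrees.

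We do not know whether Theorem \ref{main} holds in every positive characteristic. Nor do we determine the best constant for ordinary multiplicities on flag varieties that are not symmetric.

Section 2 translates orders of vanishing into weights. Section 3 extracts the root in positive characteristic. Section 4 returns to characteristic zero and proves Theorem \ref{root}. Section 5 computes the constants, gives the examples, and finishes the proofs of Theorems \ref{main} and \ref{flag}.

\subsection*{Role of AI in this work}
The new results, their proofs and the text were produced by an AI model, Claude.

\section{Reduction from vanishing orders to weights}

In this section the ground field $k$ is algebraically closed of any characteristic. Let $G$ be a simply connected semisimple group, and let $T\subset B\subset P\subsetneq G$ be a maximal torus, a Borel subgroup and a parabolic subgroup. As in \cite{Jan03}, the roots of $B$ are the negative roots. Write $W$ for the Weyl group, $w_0$ for its longest element, $\Phi^+$ for the positive roots, and $\Phi_L^+$ for the positive roots of the Levi factor of $P$. Put
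$$
\Phi_P=\Phi^+\setminus\Phi_L^+,\qquad \rho_P=\frac12\sum_{\beta\in\Phi_P}\beta,\qquad X=G/P.
$$

For a weight $\lambda$, let
$$
H^0(\lambda)=\{f\in k[G]\mid f(gb)=\lambda(b)^{-1}f(g)\text{ for all } g\in G,\ b\in B\},
$$
with $G$ acting by left translation. This module is nonzero exactly when $\lambda$ is dominant, and in characteristic zero it is then simple of highest weight $\lambda$. Line bundles on $X$ correspond to characters $\lambda$ of $P$, and $H^0(\lambda)$ is the corresponding space of sections. Nef classes correspond to dominant characters, and $-K_X$ corresponds to $2\rho_P$. See \cite[II.2, II.4, II.5]{Jan03}.

Fix an ordering of $\Phi_P$ and parametrizations $u_\beta$ of the root subgroups. The map $z\mapsto\prod_{\beta\in\Phi_P}u_\beta(z_\beta)P$ identifies $\mathbb{A}^n$ with a neighborhood of the base point $o\in X$. A section $f\in H^0(\lambda)$ on $X$ is therefore determined by the polynomial $f(z)=f(\prod u_\beta(z_\beta))$. For $t\in T$ we have $(tf)(z)=\lambda(t)f\big((\beta(t)^{-1}z_\beta)_\beta\big)$. Hence
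\begin{equation}\label{monweight}
\text{the monomial $z^a$ has weight }\ \lambda-\sum_{\beta\in\Phi_P}a_\beta\beta .
\end{equation}

\begin{definition}
A \emph{frame} is a pair $\xi=(g,h)$, where $g\in G$ and $h$ is a dominant coweight. For a nonzero section $f$ of a line bundle on $X$, set
$$
v_\xi(f)=\min\Big\{\sum_{\beta\in\Phi_P}a_\beta\pr{\beta}{h}\ \Big|\ z^a\text{ occurs in }(g^{-1}f)(z)\Big\}\in\ZZ_{\geq0}.
$$
For a nonzero vector $y$ in any $G$-module, set
$$
\tau_\xi(y)=\max\{\pr{\eta}{h}\mid g^{-1}y\text{ has a nonzero component of weight }\eta\}.
$$
\end{definition}

Up to sign, $\tau_\xi$ is the Hilbert--Mumford weight. By \eqref{monweight}, a nonzero section $f\in H^0(\lambda)$ on $X$ satisfies
\begin{equation}\label{vtau}
v_\xi(f)=\pr{\lambda}{h}-\tau_\xi(f).
\end{equation}
Since $k[G]$ is a domain graded by weights, $\tau_\xi(ff')=\tau_\xi(f)+\tau_\xi(f')$ for nonzero $f,f'\in k[G]$.

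\begin{definition}\label{canonical}
Let $h_P$ be the coweight with value $0$ on the simple roots in $\Phi_L^+$ and value $1$ on the other simple roots. The \emph{canonical order} at $x=gP$ is $\ord_x=v_{(g,h_P)}$. We put $N=\sum_{\beta\in\Phi_P}\pr{\beta}{h_P}$.
\end{definition}

The roots of $P$ pair nonpositively with $h_P$, so $P$ preserves the subspaces $\bigoplus_{\pr{\eta}{h_P}\leq c}M_\eta$ of any $G$-module $M$. Thus $\ord_x$ does not depend on the choice of $g$. The compact Hermitian symmetric spaces are the varieties that can be written as $G/P$ with $\pr{\beta}{h_P}=1$ for all $\beta\in\Phi_P$, and we always present them in this way. For them $\ord_x$ is the multiplicity at $x$, and $N=n$.

If $\lambda$ is dominant, the lowest weight of $H^0(\lambda)$ is $w_0\lambda$. So \eqref{vtau} gives
\begin{equation}\label{maxorder}
\max\{\ord_x(f)\mid 0\neq f\in H^0(\lambda)\}=\pr{\lambda}{h_P-w_0h_P}.
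\end{equation}

For a real weight $\eta$ and a coweight $h$, define
$$
\|\eta\|_h=\max_{w\in W}\pr{-w\eta}{h}.
$$
If the maxima for $\eta$ and $\eta'$ are attained at $w_1$ and $w_2$, then $\|\eta\|_h+\|\eta'\|_h\leq\|\eta+w_1^{-1}w_2\eta'\|_h$. Consequently
\begin{equation}\label{align}
\|\eta\|_h+\|\eta'\|_h\leq\max_{w\in W}\|\eta+w\eta'\|_h .
\end{equation}

The next lemma takes the place of differentiation. It is essential that one vector $y'$ works for all frames.

\begin{lemma}\label{contract}
Let $\phi:M\to E\otimes M'$ be a homomorphism of finite-dimensional $G$-modules, where the weights of $E$ lie in the convex hull of $W\sigma$. If $y\in M$ and $\phi(y)\neq0$, then there is a nonzero $y'\in M'$ such that
$$
\tau_\xi(y')\leq\tau_\xi(y)+\|\sigma\|_h\qquad\text{for every frame }\xi=(g,h).
$$
\end{lemma}

\begin{proof}
Choose a linear form $\psi$ on $E$ such that $y'=(\psi\otimes1)\phi(y)$ is nonzero. Then
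$$
g^{-1}y'=\big((\psi\circ g)\otimes1\big)\,\phi(g^{-1}y).
$$
Suppose that the weight $\eta'$ occurs in $g^{-1}y'$. Then $\phi(g^{-1}y)$ has a nonzero component in $E_\eta\otimes M'_{\eta'}$ for some weight $\eta$ of $E$, so $\eta+\eta'$ occurs in $g^{-1}y$. Therefore
$$
\pr{\eta'}{h}\leq\tau_\xi(y)+\pr{-\eta}{h}\leq\tau_\xi(y)+\|\sigma\|_h,
$$
which proves the lemma.
\end{proof}

\section{Positive characteristic and Frobenius roots}

Throughout this section the ground field is algebraically closed of characteristic $p>0$. Let $G_1$ be the kernel of the Frobenius morphism of $G$, so that the group scheme $G_1B$ is the preimage of $B$ under Frobenius. For a dominant weight $\sigma$, let $L(\sigma)$ be the simple $G$-module of highest weight $\sigma$. Its weights include $W\sigma$ and lie in the convex hull of $W\sigma$. For any weight $\mu$, the weight $p\mu$ extends to a character of $G_1B$ that is trivial on $G_1$. We write
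$$
H^0(\mu)^p=\{F^p\mid F\in H^0(\mu)\},
$$
which is a $G$-submodule of $H^0(p\mu)$.

We need two standard facts.

\begin{lemma}[{\cite[II.9.6 and II.9.13]{Jan03}}]\label{simple}
Every simple $G_1B$-module is isomorphic to $L(\sigma)\otimes p\mu$ for a restricted dominant weight $\sigma$ and a weight $\mu$. Moreover,
$$
\ind_{G_1B}^G\big(L(\sigma)\otimes p\mu\big)\cong L(\sigma)\otimes H^0(\mu)^p .
$$
\end{lemma}

The second assertion is the tensor identity, combined with the fact that the right $G_1$-invariant functions on $G$ are the $p$-th powers.

Consider the zonotope
$$
\Pi=\Big\{\sum_{\beta\in\Phi_P}t_\beta\beta\ \Big|\ 0\leq t_\beta\leq1\Big\}.
$$
The following theorem is our main estimate in positive characteristic.

\begin{theorem}\label{frobenius}
Let $\nu$ be a character of $P$ and let $0\neq f\in H^0(\nu)$. There exist dominant weights $\sigma,\mu$ and a nonzero $F\in H^0(\mu)$ such that
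\begin{enumerate}
\item $p\mu+w\sigma\in\nu-p\Pi$ for every $w\in W$;
\item $p\,\tau_\xi(F)\leq\tau_\xi(f)+\|\sigma\|_h$ for every frame $\xi=(g,h)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fiber through $o$ of the Frobenius morphism of $X$ is the subscheme $\Spec k[z]/(z_\beta^p\mid\beta\in\Phi_P)$, and it is stable under $G_1B$. Hence the sections vanishing on it form a $G_1B$-submodule $K\subset H^0(\nu)$. By \eqref{monweight}, each weight of $H^0(\nu)/K$ has the form $\nu-\sum a_\beta\beta$ with $0\leq a_\beta\leq p-1$. In particular it lies in $\nu-p\Pi$.

Choose a chain of $G_1B$-submodules
$$
K=K_0\subset K_1\subset\dots\subset K_l=H^0(\nu)
$$
with simple quotients. Let $M$ be the $G$-submodule generated by $f$. Some translate of $f$ does not vanish at $o$, so $M\not\subset K_0$. Let $i\geq 1$ be the least index with $M\subset K_i$. By Lemma \ref{simple}, we get a nonzero homomorphism of $G_1B$-modules
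$$
M\longrightarrow K_i/K_{i-1}\cong L(\sigma)\otimes p\mu
$$
for some $\sigma$ and $\mu$. Each $p\mu+w\sigma$ is a weight of $K_i/K_{i-1}$, and hence of $H^0(\nu)/K$. This proves (1).

By Frobenius reciprocity and Lemma \ref{simple}, there is a nonzero homomorphism of $G$-modules
$$
\phi:M\longrightarrow L(\sigma)\otimes H^0(\mu)^p.
$$
In particular $H^0(\mu)\neq0$, so $\mu$ is dominant. Since $f$ generates $M$, we have $\phi(f)\neq0$. Lemma \ref{contract} gives a nonzero $F\in H^0(\mu)$ with $\tau_\xi(F^p)\leq\tau_\xi(f)+\|\sigma\|_h$ for all frames. As $\tau_\xi(F^p)=p\,\tau_\xi(F)$, this is (2).
\end{proof}

\section{Specialization and approximate roots in characteristic 0}

From now on $k$ has characteristic zero. We first show how to move a section from one line bundle to another.

\begin{lemma}\label{translate}
Let $\lambda,\mu$ be dominant weights and let $0\neq F\in H^0(\mu)$. There is a nonzero $F'\in H^0(\lambda)$ such that $\tau_\xi(F')\leq\tau_\xi(F)+\|\mu-\lambda\|_h$ for every frame $\xi=(g,h)$.
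\end{lemma}

\begin{proof}
By \cite{PRV67}, the tensor product of the simple modules with highest weights $\mu$ and $\lambda'$ contains the simple module whose highest weight is the dominant element of $W(\mu+w_0\lambda')$. Take $\lambda'=-w_0\lambda$. Then $H^0(\mu)\otimes H^0(\lambda)^*$ has a simple direct summand $E$ whose weights lie in the convex hull of $W(\mu-\lambda)$. The projection onto $E$ corresponds to a nonzero homomorphism $H^0(\mu)\to E\otimes H^0(\lambda)$. This is injective because $H^0(\mu)$ is simple, so Lemma \ref{contract} applies.
\end{proof}

The groups $G,P,B,T$ are defined and split over $\ZZ$. For dominant $\mu$ there is a $G_\ZZ$-module $H^0_\ZZ(\mu)$, free of finite rank and graded by weights, whose base change to any field is $H^0(\mu)$ over that field \cite[II.8.8]{Jan03}. The next lemma adapts the argument with maximal minors in \cite[Section 4]{HS26}.

\begin{lemma}\label{special}
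Let $0\neq f\in H^0(\nu)$, let $\xi_i=(g_i,h_i)$ be frames for $1\leq i\leq s$, and let $\mathcal M$ be a finite set of dominant weights. For every sufficiently large prime $p$, there are an algebraically closed field $\kappa$ of characteristic $p$, frames $\bar\xi_i=(\bar g_i,h_i)$ over $\kappa$, and a nonzero $\bar f\in H^0_\kappa(\nu)$ with the following properties.
\begin{enumerate}
\item $\tau_{\bar\xi_i}(\bar f)\leq\tau_{\xi_i}(f)$ for all $i$.
\item If $\mu\in\mathcal M$ and $0\neq \bar F\in H^0_\kappa(\mu)$, then there is a nonzero $F\in H^0(\mu)$ over $k$ such that $\tau_{\xi_i}(F)\leq\tau_{\bar\xi_i}(\bar F)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finitely generated subring $A\subset k$ with $g_i\in G(A)$ and $f\in H^0_A(\nu)$. For $\mu\in\mathcal M$ and $t\in\mathbb{R}^s$, let
$$
\Psi_{\mu,t}:H^0_A(\mu)\longrightarrow\bigoplus_{i=1}^s\ \bigoplus_{\pr{\eta}{h_i}>t_i}H^0_A(\mu)_\eta
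$$
send $F$ to the indicated weight components of the vectors $g_i^{-1}F$. After base change to a field, the nonzero elements of its kernel are exactly the $F$ with $\tau_{\xi_i}(F)\leq t_i$ for all $i$.

Only finitely many distinct maps $\Psi_{\mu,t}$ occur. For each one that is injective over $k$, invert in $A$ a nonzero maximal minor of its matrix. Invert also a nonzero coordinate of $f$. The ring $A$ is still a finitely generated domain of characteristic zero. By Chevalley's theorem, for all but finitely many $p$ it maps to an algebraically closed field $\kappa$ of characteristic $p$. Let $\bar f$ and $\bar g_i$ be the images of $f$ and $g_i$.

Then $\bar f\neq0$, and (1) holds because a weight component that is zero over $A$ remains zero over $\kappa$. For (2), put $t_i=\tau_{\bar\xi_i}(\bar F)$. The map $\Psi_{\mu,t}$ is not injective over $\kappa$, so by construction it is not injective over $k$.
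\end{proof}

For a real weight $\Gamma$ and a dominant coweight $h$, define
$$
c_h(\Gamma)=\max_{h'\in Wh}\Big(\pr{\Gamma}{h-h'}+\sum_{\beta\in\Phi_P}\max\{\pr{\beta}{h'},0\}\Big).
$$
The sum over $\beta$ is the maximum of $\pr{\zeta}{h'}$ for $\zeta\in\Pi$. Therefore
\begin{equation}\label{czon}
c_h(\Gamma)=\pr{\Gamma}{h}+\max_{\zeta\in\Pi}\|\Gamma-\zeta\|_h .
\end{equation}

The following theorem says that every section has an approximate $\ell$-th root in any prescribed nef line bundle. The error depends only on the difference of the two classes.

\begin{theorem}\label{root}
Let $\lambda,\nu$ be dominant characters of $P$, let $0\neq f\in H^0(\nu)$, and let $\ell$ be a positive integer. There is a nonzero $F\in H^0(\lambda)$ such that, for every frame $\xi=(g,h)$,
$$
v_\xi(F)\geq\frac{v_\xi(f)}{\ell}-c_h\Big(\frac{\nu}{\ell}-\lambda\Big).
$$
\end{theorem}

\begin{proof}
Put $\delta=\nu/\ell$. By \eqref{vtau} and \eqref{czon}, the required inequality is equivalent to
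\begin{equation}\label{goal}
\tau_\xi(F)\leq\frac{\tau_\xi(f)}{\ell}+\max_{\zeta\in\Pi}\|\delta-\lambda-\zeta\|_h .
\end{equation}
For each frame, the solutions of \eqref{goal} together with $0$ form a subspace of the finite-dimensional space $H^0(\lambda)$. The intersection of all these subspaces equals the intersection of finitely many. So it suffices to treat finitely many frames $\xi_i=(g_i,h_i)$.

Let $\mathcal M$ be the finite set of dominant weights in the compact set $\{\epsilon\delta-\zeta\mid 1\leq\epsilon\leq2,\ \zeta\in\Pi\}$. Take a large prime $p\geq\ell$, and let $\kappa,\bar f,\bar\xi_i$ be given by Lemma \ref{special}. Set $e=\lceil p/\ell\rceil$ and $\epsilon_p=e\ell/p$. Then $1\leq\epsilon_p\leq2$, and $\epsilon_p\to1$ as $p\to\infty$.

Apply Theorem \ref{frobenius} to $\bar f^{\,e}\in H^0_\kappa(e\nu)$, and divide by $p$. We obtain $\sigma$, $\mu$ and $0\neq\bar F\in H^0_\kappa(\mu)$ such that
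\begin{equation}\label{inzon}
\mu+w\sigma/p\in\epsilon_p\delta-\Pi\qquad\text{for all } w\in W,
\end{equation}
and, by Lemma \ref{special}(1),
$$
\tau_{\bar\xi_i}(\bar F)\leq\epsilon_p\frac{\tau_{\xi_i}(f)}{\ell}+\|\sigma/p\|_{h_i}\qquad\text{for all } i.
$$
Since $\Pi$ is convex and $\sum_{w}w\sigma=0$, averaging \eqref{inzon} over $W$ shows that $\mu\in\mathcal M$. We may thus apply Lemma \ref{special}(2) and then Lemma \ref{translate}. This gives a nonzero $F_p\in H^0(\lambda)$ over $k$ with
$$
\tau_{\xi_i}(F_p)\leq\epsilon_p\frac{\tau_{\xi_i}(f)}{\ell}+\|\sigma/p\|_{h_i}+\|\mu-\lambda\|_{h_i}.
$$
By \eqref{align} and \eqref{inzon}, the last two terms satisfy
$$
\|\mu-\lambda\|_{h_i}+\|\sigma/p\|_{h_i}
\leq\max_{w\in W}\|\mu+w\sigma/p-\lambda\|_{h_i}
\leq\max_{\zeta\in\Pi}\|\epsilon_p\delta-\lambda-\zeta\|_{h_i}.
$$
Hence $\tau_{\xi_i}(F_p)$ is bounded above by a number that tends to the right side of \eqref{goal} as $p\to\infty$. Each $\tau_{\xi_i}$ takes only finitely many values on $H^0(\lambda)\setminus\{0\}$. It follows that, for large $p$, the section $F_p$ satisfies \eqref{goal} for all $i$.
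\end{proof}

\begin{corollary}\label{criterion}
Let $H$ be ample on $X$, and let $h$ be a dominant coweight that is positive on $\Phi_P$. Given frames $\xi_i=(g_i,h)$ for $1\leq i\leq s$, let $\alpha_m$ be the least $d$ such that some nonzero $f\in H^0(dH)$ has $v_{\xi_i}(f)\geq m$ for all $i$. If $\gamma>0$ is rational and $c_h(\gamma H)\leq C$, then
$$
\frac{\alpha_t}{t}\geq\frac{\alpha_m+\gamma-1}{m+C-1}\qquad\text{for all } m,t\geq1.
$$
\end{corollary}

\begin{proof}
Put $d=\alpha_m-1\geq0$, and suppose that $\alpha_t/t<(d+\gamma)/(m+C-1)$. Let $f_0\in H^0(\alpha_tH)$ be nonzero with $v_{\xi_i}(f_0)\geq t$ for all $i$. Choose positive integers $j,\ell$ with $j\alpha_t=\ell(d+\gamma)$. Theorem \ref{root}, applied to $f=f_0^j$ and $\lambda=dH$, gives a nonzero $F\in H^0(dH)$ with
$$
v_{\xi_i}(F)\geq\frac{jt}{\ell}-C=\frac{(d+\gamma)t}{\alpha_t}-C>m-1
$$
for all $i$. These orders are integers, so $\alpha_m\leq d$. This is a contradiction.
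\end{proof}

\begin{example}
On $\PP^n$ itself, Corollary \ref{criterion} extends Theorem \ref{HS} to weighted multiplicities. Fix integers $0=b_0<b_1\leq\dots\leq b_n$, with sum $C$. At each point of $Z$, choose homogeneous coordinates in which it is $[1:0:\dots:0]$, and give $x_i/x_0$ the weight $b_i$. The resulting weighted multiplicities come from frames with a common $h$, and
$$
c_h(\gamma H)=\max_{0\leq j\leq n}\Big(\gamma b_j+\sum_{i}\max\{b_i-b_j,0\}\Big).
$$
Take $\gamma=C/b_n$. The expression in parentheses is convex in $b_j$ and equals $C$ at both $b_j=0$ and $b_j=b_n$. So $c_h(\gamma H)=C$, and for these multiplicities
$$
\ah(Z)\geq\frac{\alpha_m(Z)+C/b_n-1}{m+C-1}.
$$
\end{example}

\section{The optimal constant}

In this last section we put $h=h_P$, evaluate $c_h$, and prove the two main theorems. For $h'\in Wh$, set
$$
S(h')=\sum_{\beta\in\Phi_L^+}|\pr{\beta}{h'}|.
$$
Recall that $h-h'$ is a nonnegative integer combination of simple coroots.

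\begin{lemma}\label{cformula}
For every real weight $\Gamma$,
$$
c_h(\Gamma)=N+\max_{h'\in Wh}\Big(\pr{\Gamma-\rho_P}{h-h'}-\tfrac12S(h')\Big).
$$
In particular, $c_h(\Gamma)\leq N$ if $\rho_P-\Gamma$ is dominant.
\end{lemma}

\begin{proof}
The sum $\sum_{\beta\in\Phi^+}|\pr{\beta}{h'}|$ is constant on $Wh$, and at $h'=h$ it equals $N=2\pr{\rho_P}{h}$. Using $\max\{x,0\}=(x+|x|)/2$, we get
$$
\sum_{\beta\in\Phi_P}\max\{\pr{\beta}{h'},0\}=\pr{\rho_P}{h'}+\frac{N-S(h')}{2}=N-\pr{\rho_P}{h-h'}-\frac{S(h')}{2}.
$$
This gives the formula. If $\rho_P-\Gamma$ is dominant, both terms inside the maximum are nonpositive.
\end{proof}

\begin{lemma}\label{rootlemma}
Let $G$ be simple and let $P$ be the maximal parabolic subgroup attached to a fundamental weight $\omega$. Put $r=\pr{\omega}{h-w_0h}$. Then $c_h(\gamma\omega)\leq N$ for every $\gamma\leq N/r$.
\end{lemma}

\begin{proof}
Write $2\rho_P=\iota\omega$, so that $N=\iota\pr{\omega}{h}$. For $h'\in Wh$, the number $j=\pr{\omega}{h-h'}$ is an integer with $0\leq j\leq r$. By Lemma \ref{cformula}, it suffices to prove that
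\begin{equation}\label{need}
S(h')\geq\Big(\frac{2N}{r}-\iota\Big)j .
\end{equation}
We may assume $j\geq1$. If $w_0h=-h$, then $r=2\pr{\omega}{h}$ and the right side of \eqref{need} is zero. Up to diagram automorphisms, four cases remain. We use the numbering and the tables of \cite{Bou68}.

\smallskip
\emph{Type $A_{a+b-1}$, $\omega=\omega_a$, $a\leq b$.} Here $(N,r,\iota)=(ab,a,a+b)$, so we need $S(h')\geq(b-a)j$. Represent $h$ by $a$ ones followed by $b$ zeros. Then $h'$ has $j$ zeros among its first $a$ entries and $j$ ones among its last $b$ entries. Since $j\leq a$,
$$
S(h')=j(a-j)+j(b-j)\geq(b-a)j.
$$

\smallskip
\emph{Type $D_a$, $a$ odd, $\omega=\omega_a$.} Here $(N,r,\iota)=\big(a(a-1)/2,\,(a-1)/2,\,2a-2\big)$, so we need $S(h')\geq2j$. We have $h=(\frac12,\dots,\frac12)$, and $h'$ is obtained from it by changing $2j$ signs. As $a$ is odd, $S(h')=2j(a-2j)\geq2j$.

\smallskip
In type $E_6$, identify coweights with weights so that roots have squared length $2$. Then $h=\omega$. Let $y$ be the orthogonal projection of $h'$ to the span of $\Phi_L^+$, which is $h^\perp$. It is an integral weight of the Levi root system, and
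$$
|y|^2=|h|^2-\frac{(|h|^2-j)^2}{|h|^2}=2j-\frac{j^2}{|h|^2}.
$$
Let $b_i\in\ZZ_{\geq0}$ be the coefficients of the Levi-dominant conjugate of $y$ in the fundamental weights of the Levi root system. Then $S(h')$ is the pairing of this conjugate with the sum of the roots in $\Phi_L^+$.

\smallskip
\emph{Type $E_6$, $\omega=\omega_1$.} Here $(N,r,\iota)=(16,2,12)$ and $|h|^2=4/3$. We need $S(h')\geq4j$ for $j=1,2$. In both cases $y\neq0$. The Levi root system has type $D_5$, and
$$
S(h')=8b_1+14b_2+18b_3+10b_4+10b_5\geq8\geq 4j.
$$

\smallskip
\emph{Type $E_6$, $\omega=\omega_3$.} Here $(N,r,\iota)=(30,6,9)$ and $|h|^2=10/3$. We need $S(h')\geq j$ for $1\leq j\leq6$. For these $j$,
$$
10|y|^2=20j-3j^2\in\{17,28,33,32,25,12\}.
$$
The Levi root system has type $A_1\times A_4$. With $b_0$ the coefficient for $A_1$, we have
$$
S(h')=b_0+4b_1+6b_2+6b_3+4b_4.
$$
Suppose that $S(h')\leq5$. If $b_1=\dots=b_4=0$, then $10|y|^2=5b_0^2$. Otherwise $b_1+b_4=1$, $b_2=b_3=0$ and $b_0\leq1$, so $10|y|^2\in\{8,13\}$. None of these values is in the list above. Hence $S(h')\geq6\geq j$.
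\end{proof}

To prove optimality on products, we use the analogue of the star configurations in $\PP^n$ studied in \cite{GHM13}.

\begin{lemma}\label{star}
Let $Y$ be a smooth projective variety of dimension $q\geq1$, and let $H'$ be very ample on $Y$. Let $D_1,\dots,D_s\in|H'|$ be general, with $s\geq q$, and let $Z'$ be the finite set of points lying on $q$ of them. Then no nonzero section of $(s-q)H'$ vanishes on $Z'$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $\sum D_i$ has simple normal crossings. Let $f$ be a section of $(s-q)H'$ vanishing on $Z'$. We show by descending induction on $c\leq q$ that $f$ vanishes on every intersection of $c$ of the divisors. This is the hypothesis when $c=q$. Let $Y_0$ be a component of such an intersection with $c<q$. The other $s-c$ divisors cut out a reduced divisor of degree $(s-c)\deg Y_0$ on $Y_0$, and $f$ vanishes on it by induction. Since $s-c>s-q$, the section $f$ vanishes on $Y_0$. The case $c=0$ gives $f=0$.
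\end{proof}

The next example shows that Theorem \ref{flag}(1) is false if the canonical order and $N$ are replaced by the ordinary multiplicity and $n$.

\begin{proposition}\label{counter}
Let $V$ be a nondegenerate quadratic space of dimension at least $10$. Let $X=\OG(2,V)$ be its variety of isotropic planes, with the Pl\"ucker class $H$, and put $n=\dim X$. The largest multiplicity of a hyperplane section of $X$ is $2$. With ordinary multiplicities, some finite set $Z\subset X$ satisfies
$$
\ah(Z)\leq\frac12<\frac{\alpha_2(Z)+n/2-1}{n+1}.
$$
\end{proposition}

\begin{proof}
A plane $\Lambda\in X$ and a general $\Lambda'\in X$ span a nondegenerate four-dimensional space. They belong to the same ruling of its quadric surface, and this ruling is a conic in $X$. A section of $H$ with multiplicity at least $3$ at $\Lambda$ vanishes on all these conics, so it is zero. Tangent hyperplanes show that multiplicity $2$ occurs.

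Write $V=V_1\perp V_2$ with $\dim V_i\geq5$, and let $q_1+q_2$ be the corresponding decomposition of the quadratic form. Put $Y_i=\OG(2,V_i)\subset X$. On an isotropic plane $\Lambda$ we have $q_1=-q_2$, so
$$
f(\Lambda)=\det(q_1|_\Lambda)=\det(q_2|_\Lambda)
$$
defines a section of $2H$. It is nonzero at the graph of an anti-isometry between nondegenerate planes in $V_1$ and $V_2$. Along $Y_2$ the projection of $\Lambda$ to $V_1$ vanishes. The entries of $q_1|_\Lambda$ therefore vanish to order $2$ there, and $f$ has multiplicity at least $4$ at every point of $Y_2$. By symmetry the same holds on $Y_1$. Thus $\ah(Z)\leq1/2$ for every nonempty finite $Z\subset Y_1\cup Y_2$.

A section of $H$ is an alternating form $\theta$ on $V$. Suppose that it has multiplicity at least $2$ along $Y_1\cup Y_2$. Since $\bigwedge^2V_i$ is a simple $\mathrm{SO}(V_i)$-module, $Y_i$ spans it, and so $\theta|_{V_i}=0$. If $\mathrm{span}(a,b)\in Y_1$ and $u\in V_2$ is isotropic, then the planes $\mathrm{span}(a+tu,b)$ lie in $X$. Differentiating at $t=0$ gives $\theta(u,b)=0$. Such vectors $b$ and $u$ span $V_1$ and $V_2$, so $\theta=0$.

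As $H^0(H)$ is finite-dimensional, the conditions at a finite subset $Z\subset Y_1\cup Y_2$ already force $\theta=0$. Then $\alpha_2(Z)\geq2$, and the fraction in the statement is at least $(n+2)/(2n+2)>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
By Corollary \ref{criterion}, the inequality holds whenever $c_h(\gamma H)\leq N$. In case (2) the weight $\rho_P-\gamma H$ is dominant, so Lemma \ref{cformula} applies. In case (1) we may assume that $G$ is simple, $P$ is maximal and $H=\omega$. By \eqref{maxorder}, $r=\pr{\omega}{h-w_0h}$, so Lemma \ref{rootlemma} applies.

If $Z$ is a point in case (1), then \eqref{maxorder} gives $\alpha_m(Z)=\lceil m/r\rceil$ and $\ah(Z)=1/r$. For $m\equiv1\pmod r$ we have $\alpha_m(Z)+N/r-1=(m+N-1)/r$, and equality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $X_i=G_i/P_i$, $H_i=\omega_i$ and $h_i=h_{P_i}$, and let $G$ and $P$ be the products of the $G_i$ and the $P_i$. The Weyl group, the set $\Phi_P$ and the coweight $h$ all decompose along the factors. Since $\gamma a_i\leq n_i/r_i$, Lemma \ref{rootlemma} gives
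$$
c_h(\gamma H)=\sum_ic_{h_i}(\gamma a_i\omega_i)\leq\sum_in_i=n.
$$
The canonical order on $X$ is the multiplicity, so the inequality follows from Corollary \ref{criterion}.

For optimality, number the factors so that $\gamma=n_1/R$ with $R=a_1r_1$. Suppose that the inequality holds with some $\gamma'$ in place of $\gamma$, that is,
\begin{equation}\label{upper}
\gamma'\leq(m+n-1)\,\ah(Z)-\alpha_m(Z)+1\qquad\text{for all $Z$ and $m$.}
\end{equation}
If $X=X_1$, take $m=1$ and let $Z$ be a point. Then $\alpha_1(Z)=1$ and $\ah(Z)=1/R$, so $\gamma'\leq\gamma$.

Otherwise write $X=X_1\times Y$ and $H=a_1H_1+H'$, and put $q=\dim Y$. Fix $x\in X_1$. For $s\geq q$, let $Z'\subset Y$ be as in Lemma \ref{star}, and set
$$
Z=\{x\}\times Z',\qquad d=s-q,\qquad m=Rd+1.
$$
By \eqref{maxorder}, a section of $dH$ with multiplicity at least $m$ on $Z$ vanishes on $X_1\times Z'$. By Lemma \ref{star}, it then vanishes on every fiber $\{x'\}\times Y$, so it is zero. Hence $\alpha_m(Z)\geq d+1$.

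On the other hand, multiply a section of $sa_1H_1$ having multiplicity $Rs$ at $x$ by an equation of $D_1+\dots+D_s$. The product is a section of $sH$ with multiplicity $Rs+q$ on $Z$, so $\ah(Z)\leq s/(Rs+q)$. Now \eqref{upper} gives
$$
\gamma'\leq\frac{(Rd+n)s}{Rs+q}-d=\frac{n_1s+q^2}{Rs+q}.
$$
Letting $s\to\infty$, we obtain $\gamma'\leq n_1/R=\gamma$.
\end{proof}

\end{document}
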